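\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar z}}
\newcommand{\Db}{\bar D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bfseries\Large Strict hot spots of second Neumann eigenfunctions on simply connected surfaces: the sharp curvature threshold}
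\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a second Neumann eigenfunction has no critical point on any surface of finite area that is conformally a disk and whose Gaussian curvature satisfies $K\le\mu_2/2$. No boundary regularity, compactness of the resolvent or simplicity of $\mu_2$ is required. This covers all simply connected domains of finite area in $\R^2$ and $\mathbb H^2$. On $\Sp$ it gives the hot spots property when $\mu_2\ge2$, and this threshold is exact: every number in $(0,2)$ is the second Neumann eigenvalue of a simply connected analytic domain in an open hemisphere whose eigenfunction attains its maximum only in the interior. Below the threshold we still exclude critical points when the first Dirichlet eigenvalue is large enough, in particular on all simply connected spherical domains of area less than $4(\sqrt2-1)\pi$. The main tool is an exact two-multiplier identity for connections on the disk.
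\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}

Let $(\Omega,g)$ be a smooth Riemannian surface of finite area $|\Omega|$ that is conformally equivalent to the unit disk $\D$, and let $K$ be its Gaussian curvature. Nothing is assumed about the behavior of $g$ near the boundary. We put
\begin{equation}\label{rayleigh}
\mu_2(\Omega)=\inf_{\substack{0\ne\varphi\in H^1(\Omega)\\ \int_\Omega\varphi\,dA=0}}
\frac{\int_\Omega|\nabla\varphi|^2dA}{\int_\Omega\varphi^2dA},
\qquad
\lambda_D(\Omega)=\inf_{0\ne\varphi\in H^1_0(\Omega)}
\frac{\int_\Omega|\nabla\varphi|^2dA}{\int_\Omega\varphi^2dA},
\end{equation}
and abbreviate these numbers to $\mu$ and $\lambda_D$. A \emph{second Neumann eigenfunction} is a real minimizer $u$ of the first quotient. If one exists, then $\mu>0$, the function $u$ is smooth in $\Omega$, and
\begin{equation}\label{weak}
\int_\Omega\ip{\nabla u}{\nabla\varphi}\,dA=\mu\int_\Omega u\varphi\,dA
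\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
For a bounded Lipschitz domain these are the usual notions.

The hot spots conjecture of Rauch \cite{Rauch,BB} predicts that $u$ takes its extreme values only on the boundary. Planar domains with holes can violate it \cite{BW,Burdzy}, and so can disks of variable positive curvature \cite{Freitas}. Earlier positive results treat convex domains with two axes of symmetry \cite{JN}, lip domains \cite{AB} and triangles \cite{JM}. For curved triangles and convex hyperbolic domains see \cite{Hatcher1,Hatcher2,SWX}.

OpenAI \cite{OpenAI} recently excluded interior critical points on smooth bounded simply connected planar domains. Ba\~nuelos deduced from this the strict hot spots property for Lipschitz domains \cite{Ban2}, and a non-strict version for domains of finite area under compactness and simplicity assumptions \cite{Ban1}. Critical points were excluded for domains with convex corners in \cite{Pineda} and for H\"older domains by Li \cite{Li}, who leaves the general case of finite area open. Deng, Jiang, Yang and Zou \cite{DJYZ} treated bounded simply connected Lipschitz domains in $\R^2$ and $\mathbb H^2$, and also those in $\Sp$ that have closure in an open hemisphere and satisfy $\mu_2>2$. Deng, Jiang and Yang \cite{DJY} then treated Lipschitz domains in surfaces of variable curvature $K\le0$.

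Our first theorem contains all these results on simply connected domains. It removes every condition on the boundary, and it allows the curvature to vary and to change sign.

\begin{theorem}\label{main}
Let $(\Omega,g)$ have finite area and be conformally equivalent to $\D$. Assume that
\[
\text{\rm(i)}\quad K\le\frac{\mu}{2}\ \text{ in }\Omega,
\qquad\text{or}\qquad
\text{\rm(ii)}\quad \sup_\Omega K<\frac{\mu^2+\lambda_D^2}{2(\mu+\lambda_D)} .
\]
Then every second Neumann eigenfunction $u$ satisfies
\[
\nabla u(p)\ne0\quad\text{for every }p\in\Omega .
\]
Consequently $\inf_\Omega u<u(p)<\sup_\Omega u$ for every $p\in\Omega$, and $\mu$ has multiplicity at most two.
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold for
\begin{enumerate}
\item[\rm(a)] every simply connected surface of finite area with $K\le0$, in particular every simply connected domain of finite area in $\R^2$ or $\mathbb H^2$;
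\item[\rm(b)] every simply connected domain in $\Sp$ that omits at least two points and has $\mu_2\ge2$;
\item[\rm(c)] every simply connected domain in $\Sp$ with $\lambda_D>1+\sqrt2$, in particular every one of area less than $4(\sqrt2-1)\pi\approx1.657\pi$, whatever the value of $\mu_2$.
\end{enumerate}
\end{corollary}

The sphere and the punctured sphere show that the proviso in (b) is needed. Thus the hemisphere hypothesis of \cite{DJYZ} is unnecessary. One would also like to drop the other hypothesis, $\mu_2>2$, and obtain the conjecture for all simply connected domains in a hemisphere. Our second theorem shows that this statement is false, and that it fails at every eigenvalue not covered by (b). Write $\Sp_+=\{x\in\Sp:x_3>0\}$.

\begin{theorem}\label{counter}
Let $\mu\in(0,2)$ and let $C\subset\Sp_+$ be compact. There is a simply connected domain $\Omega$ with real-analytic boundary and $C\subset\Omega\Subset\Sp_+$ such that $\mu_2(\Omega)=\mu$, this eigenvalue is simple, and a corresponding eigenfunction satisfies
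\[
\max_{\partial\Omega}u<\max_{\overline\Omega}u .
\]
\end{theorem}

For large $C$ these domains have $\lambda_D$ close to $2$. Letting $\mu\uparrow2$, we see that the factor $1/2$ cannot be increased in either (i) or (ii), even for constant curvature. In (c), the bounds cannot be relaxed to $\lambda_D>2$ or to $|\Omega|<2\pi$. We do not determine the best constants in (c).

\vspace{1em}
{\noindent\bf Idea of the proof:}
The field $W=J\nabla u$, where $J$ is rotation by $\pi/2$, has zero divergence--curl energy, and this energy is nonnegative on fields with no tangential boundary component. Suppose that $W$ vanishes at the center of the disk. For any metric connection, and any real solution $U$ of the associated Schr\"odinger equation with $U(0)=0$, Theorem~\ref{identity} produces a section $\Psi$ with boundary values $e^{-i\theta}U$ and computes its energy exactly. The energy drops whenever the potential dominates the curvature of the connection. For the Levi-Civita connection this condition reads $\mu-K\ge|K|$, which is (i). For (ii) we enlarge the tangent bundle by a line. This lowers the curvature, at the price of a coupling term that $\lambda_D$ controls. We use the identity only on the disks $|z|<r$, and we extend $\Psi$ outwards with holomorphic and antiholomorphic multipliers, which cost no energy in the limit $r\to1$. It follows that $\nabla u$ is a conformal field, and an area count rules this out.

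For Theorem~\ref{counter} we attach two thin resonant tubes at nearby boundary points of a domain close to the hemisphere. Outside the tubes the eigenfunction approaches a sum of two Neumann Green functions. When $\mu<2$, this sum falls off faster along the equator than across it at its maximum. A slightly reentrant corner at that point then pushes the maximum into the interior.

\vspace{1em}
{\noindent\bf Comparison with previous work:}
The variational principle for gradients is due to Rohleder \cite{Rohleder}, and its combination with boundary multipliers to OpenAI \cite{OpenAI}. The multipliers $\cos\theta$ and $\sin\theta$, the weak form of the boundary condition and the idea of lifting to a bundle of higher rank come from \cite{DJYZ}. The closest predecessor of Theorem~\ref{identity} is the inequality of \cite[Theorem 3.1]{DJY}. That paper also splits off an antiholomorphic part and works on concentric disks, but it needs $K\le0$, H\"ormander's estimate and a compactness argument on the Lipschitz domain. Our identity has no sign hypothesis, and our passage to the limit uses no compactness. Thin appendages are a classical tool \cite{Jimbo} and are used for a different purpose in \cite{Ban2}.

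\vspace{1em}
Section~\ref{prelim} compares $\mu$ with $\lambda_D$ and proves that the relevant energy is nonnegative. Section~\ref{disk} contains the two-multiplier identity. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proofmain}, and Theorem~\ref{counter} in Section~\ref{proofcounter}.

\section{Preliminaries and common lemmas}\label{prelim}

In this section $\mu>0$. We identify $\Omega$ with $\D$, so that $g=\rho|dz|^2$ with $\rho$ smooth, positive and integrable. We write $z=x+iy$, $dm=dx\,dy$, $dA=\rho\,dm$ and $\D_r=\{|z|<r\}$. Unlabelled norms are those of $L^2(\Omega,dA)$.

\subsection{Conformal transport}

\begin{lemma}\label{transport}
We have $H^1(\Omega)=H^1(\D)$ and $H^1_0(\Omega)=H^1_0(\D)$, with equivalent norms.
\end{lemma}

\begin{proof}
The two Dirichlet integrals coincide. A bounded function $\varphi$ with finite Dirichlet integral lies in both spaces. By the Poincar\'e inequalities on $\Omega$ and on $\D$, both $\|\varphi\|$ and $\|\varphi\|_{L^2(\D)}$ are at most $C(\|\nabla\varphi\|+\|\varphi\|_{L^2(\D_{1/2})})$. Truncation and Fatou's lemma extend this bound to unbounded $\varphi$. On $\D_{1/2}$ the measures $dA$ and $dm$ are comparable, and the lemma follows.
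\end{proof}

\subsection{Eigenvalue comparison}

We use Bol's inequality \cite{Bol,Bandle}: a smooth closed disk with curvature at most $K_0$, area $A$ and boundary length $\ell$ satisfies
\begin{equation}\label{bol}
\ell^2\ge4\pi A-K_0A^2 .
\end{equation}
Part (a) below is classical \cite{Bandle}. For regular domains, part (b) also follows from Szeg\H{o}-type inequalities such as those of \cite{PS,HLWZ}. We give a direct proof that needs no regularity. As in \cite{PS}, the radial profile of the test function depends on its center.

\begin{lemma}\label{compare}
{\rm(a)} If $K\le K_0$, where $K_0>0$ and $K_0|\Omega|\le2\pi$, then $\lambda_D|\Omega|\ge4\pi$.

{\rm(b)} If $K\le\mu/2$, then $\mu|\Omega|\le4\pi\le\lambda_D|\Omega|$.
\end{lemma}

\begin{proof}
(a) Scale so that $K_0=1$. The function $(4\pi A-A^2)^{1/2}$ is increasing and concave on $[0,2\pi]$. Filling in holes therefore extends \eqref{bol} to all smooth relatively compact open subsets of $\Omega$. By symmetrization, $\lambda_D$ is at least the first Dirichlet eigenvalue of the spherical cap $\{x_3>c\}$ of area $2\pi(1-c)=|\Omega|$. On this cap $c\ge0$, so
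\[
-\Delta(x_3-c)=2x_3\ge\frac{2}{1-c}(x_3-c).
\]
Barta's inequality gives $\lambda_D\ge2/(1-c)=4\pi/|\Omega|$.

(b) Put $a_*=\mu|\Omega|/(4\pi)$. By (a) it suffices to prove $a_*\le1$. For $p\in\D$ let $M_p(z)=(z-p)/(1-\bar pz)$, and define
\[
a_p(r)=\frac{\mu}{4\pi}\bigl|\{|M_p|<r\}\bigr|,\qquad
\phi_p(r)=r\exp\int_r^1a_p(s)\frac{ds}s,\qquad
f_p=\phi_p(|M_p|)\frac{M_p}{|M_p|}.
\]
Then $f_p\in H^1(\Omega;\C)$, and $\Theta(p)=\int_\Omega f_p\,dA$ is continuous in $\D$.

Let $p\to e\in\partial\D$. Then $M_p\to-e$ pointwise. Since $r\le\phi_p(r)\le r^{1-a_*}$, also $f_p\to-e$ pointwise. Eventually $a_p(1/2)\le1$, so that $\phi_p$ is nondecreasing on $[0,1/2]$ and $|f_p|\le2^{a_*}$. By dominated convergence $\Theta(p)\to-e|\Omega|$. Brouwer's theorem thus gives a point $p$ with $\Theta(p)=0$. We fix it and drop the index.

By Cauchy--Schwarz, the squared length of $\{|M|=r\}$ is at most $2\pi r\frac{d}{dr}|\{|M|<r\}|$. Hence \eqref{bol} with $K_0=\mu/2$ gives $ra'\ge a(2-a)$. Since $r\phi'=(1-a)\phi$, we obtain from \eqref{rayleigh}
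\begin{align*}
0\le\frac{\|\nabla f\|^2-\mu\|f\|^2}{2\pi}
&=\int_0^1\bigl((1-a)^2+1-2ra'\bigr)\phi^2\frac{dr}r\\
&=\int_0^1\bigl((1-a)\phi^2\bigr)'dr+\int_0^1\bigl(a(2-a)-ra'\bigr)\phi^2\frac{dr}r
\le1-a_* .\qedhere
\end{align*}
\end{proof}

\subsection{The divergence--curl energy}

Put $\curl Y=-\diver(JY)$. For $Y\in L^2$ with $\curl Y\in L^2$, and $\varphi\in H^1(\Omega)$, let
\[
\mathcal T(Y,\varphi)=\int_\Omega\curl(\varphi Y)\,dA
=\int_\Omega\bigl(\varphi\curl Y+\ip{Y}{J\nabla\varphi}\bigr)dA .
\]
By density, $\mathcal T(Y,\varphi)=0$ when $\varphi\in H^1_0(\Omega)$. Let $\mathscr X$ be the space of fields with $Y,\diver Y,\curl Y\in L^2$ and $\mathcal T(Y,\varphi)=0$ for all $\varphi\in H^1(\Omega)$. For a constant $\alpha\ge0$, a field $Y$ and a function $f$, define
\begin{equation}\label{Bdef}
\mathcal B(Y,f)=\int_\Omega\bigl((\diver Y)^2+(\curl Y)^2-\mu|Y|^2
+4\alpha f\diver Y+|\nabla f|^2+2\alpha^2f^2\bigr)dA .
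\end{equation}
If $u$ is a second Neumann eigenfunction and $W=J\nabla u$, then \eqref{weak} gives
\begin{equation}\label{Wfacts}
\diver W=0,\qquad\curl W=-\mu u,\qquad W\in\mathscr X,\qquad\mathcal B(W,0)=0 .
\end{equation}

\begin{lemma}\label{positive}
Under {\rm(i)} or {\rm(ii)} there are $\alpha\ge0$ and $\delta>0$ such that $2K\le\mu+2\alpha^2$ in $\Omega$ and
\[
\mathcal B(Y,f)\ge\delta\|f\|^2\qquad\text{for all }Y\in\mathscr X,\ f\in H^1_0(\Omega).
\]
\end{lemma}

\begin{proof}
If (i) holds, take $\alpha=0$; then $\mu\le\lambda_D$ by Lemma~\ref{compare}. Otherwise $K_0=\sup K>\mu/2$, and we take $2\alpha^2=2K_0-\mu$. Condition (ii) says that
\begin{equation}\label{circle}
\lambda_D(\lambda_D-2K_0)>\mu(2K_0-\mu),
\end{equation}
so in this case $\lambda_D>2K_0>\mu$.

The $L^2$ norm of a one-form is conformally invariant. The Helmholtz decomposition on $\D$ and Lemma~\ref{transport} therefore give an orthogonal splitting $Y=\nabla v+J\nabla h$, with $v\in H^1_0(\Omega)$, $h\in H^1(\Omega)$ and $\int_\Omega h\,dA=0$. We have $\|\nabla v\|^2=-\int v\diver Y\,dA$, and $\mathcal T(Y,h)=0$ gives $\|\nabla h\|^2=-\int h\curl Y\,dA$. By \eqref{rayleigh},
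\[
\lambda_D\|\nabla v\|^2\le\|\diver Y\|^2,\qquad\mu\|\nabla h\|^2\le\|\curl Y\|^2 .
\]
Therefore
\[
\mathcal B(Y,f)\ge\Bigl(1-\frac\mu{\lambda_D}\Bigr)\|\diver Y\|^2-4\alpha\|f\|\,\|\diver Y\|+(\lambda_D+2\alpha^2)\|f\|^2 .
\]
If $\alpha=0$, take $\delta=\lambda_D$. Otherwise, minimizing over $\|\diver Y\|$ proves the claim with
\[
\delta=\lambda_D+2\alpha^2-\frac{4\alpha^2\lambda_D}{\lambda_D-\mu}
=\frac{\lambda_D(\lambda_D-2K_0)-\mu(2K_0-\mu)}{\lambda_D-\mu},
\]
which is positive by \eqref{circle}.
\end{proof}

\section{The two-multiplier identity on the disk}\label{disk}

Consider a real Euclidean vector bundle of finite rank over $\overline\D$, with a smooth metric connection and a smooth symmetric endomorphism $Q$. On the complexified bundle, $A\cdot B$ denotes the complex bilinear product and $\ip AB=A\cdot\bar B$ the Hermitian one. Let $\nabla_1,\nabla_2$ be the covariant derivatives along $\partial_x,\partial_y$, and set
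\[
D=\tfrac12(\nabla_1-i\nabla_2),\qquad\Db=\tfrac12(\nabla_1+i\nabla_2),\qquad V=Q+i[\nabla_1,\nabla_2].
\]
The endomorphism $V$ is Hermitian. The energy
\[
\mathcal E(\Psi)=\int_\D\bigl(|\nabla_1\Psi|^2+|\nabla_2\Psi|^2-\ip{Q\Psi}{\Psi}\bigr)dm
\]
has the Euler--Lagrange operator
\[
\mathcal L=-\nabla_1^2-\nabla_2^2-Q=-4\Db D-V .
\]

\begin{theorem}\label{identity}
Let $U$ be a real section, smooth on $\overline\D$, with $\mathcal LU=0$ and $U(0)=0$. There is a complex section $\Psi\in C^1(\overline\D)$ with $\Psi=e^{-i\theta}U$ on $\partial\D$, and a smooth real section $R=O(|z|^2)$, such that $\Xi=\Psi-U/z$ satisfies
\begin{equation}\label{mainid}
\mathcal E(\Psi)=\mathcal E(U)-\int_\D\ip{V\Xi}{\Xi}\,dm-2\int_\D\frac{|R|^2}{|z|^4}\,dm
\end{equation}
and
\begin{equation}\label{Xieq}
z^2\Db D\Xi=\Db U\qquad\text{in }\D\setminus\{0\}.
\end{equation}
\end{theorem}

The real and imaginary parts of $\Psi$ extend $(\cos\theta)U$ and $-(\sin\theta)U$, and $\mathcal E(\Psi)$ is the sum of their energies.

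\begin{proof}
\emph{Construction.} In a trivialization, $D$ equals $\pz$ plus a bounded matrix. For $\eta\in H^1_0(\D)$ and $t>0$, integration by parts gives
\[
\int_\D|\pz\eta|^2e^{t|z|^2}dm
=\int_\D\bigl(|\pb\eta+tz\eta|^2+t|\eta|^2\bigr)e^{t|z|^2}dm .
\]
Taking $t$ large absorbs the matrix, so $\int|D\eta|^2dm$ is coercive on $H^1_0$. Hence we can solve
\begin{equation}\label{Psieq}
-4\Db D\Psi=VU/z\ \text{ in }\D,\qquad\Psi=U/z\ \text{ on }\partial\D .
\end{equation}
The source is bounded because $U(0)=0$. So $\Psi\in W^{2,p}(\D)$ for all $p<\infty$, and $\Psi$ is smooth on $\overline\D\setminus\{0\}$. The section $\Xi$ is bounded and vanishes on $\partial\D$.

Put
\[
k=DU-zD\Psi,\qquad R=U-zk-\bar z\bar k .
\]
Since $-4\Db DU=VU$, we have $\Db k=0$. Thus $k$ is smooth, $D\bar k=0$, and $k\cdot k$ is a holomorphic function. The real section $R$ satisfies $R(0)=0$ and $DR(0)=DU(0)-k(0)=0$, so $R=O(|z|^2)$. From the definitions,
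\begin{equation}\label{derivs}
D\Psi=Dk+\frac{DR}{z},\qquad D\Xi=\frac{U-zk}{z^2}=\frac{\bar z\bar k+R}{z^2}.
\end{equation}
Applying $\Db$ to $z^2D\Xi=U-zk$ proves \eqref{Xieq}.

\emph{The energy.} By \eqref{Psieq} we have $\mathcal L\Psi=-V\Xi$. Let $\nabla_n$ be the radial covariant derivative. Green's formula and $\Psi=\Xi+U/z$ give
\begin{equation}\label{green}
\mathcal E(\Psi)=\re\int_{\partial\D}\ip{\nabla_n\Psi}{\Psi}\,d\theta
-\int_\D\ip{V\Xi}{\Xi}\,dm-\re\int_\D\ip{VU/z}{\Xi}\,dm .
\end{equation}
On the circle $\Xi=0$, so $\nabla_n\Xi=2zD\Xi=2(U-zk)/z$. Also $\nabla_n(U/z)=(\nabla_nU-U)/z$. Hence $\ip{\nabla_n\Psi}{\Psi}=(\nabla_nU+U-2zk)\cdot U$, and
\begin{equation}\label{bdry}
\re\int_{\partial\D}\ip{\nabla_n\Psi}{\Psi}\,d\theta=\mathcal E(U)+\int_{\partial\D}R\cdot U\,d\theta .
\end{equation}

For the last term of \eqref{green} we use \eqref{Psieq} and integrate by parts. The origin contributes nothing because $D\Psi$ and $\Xi$ are bounded, so
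\[
\int_\D\ip{VU/z}{\Xi}\,dm=4\int_\D\ip{D\Psi}{D\Xi}\,dm .
\]
By \eqref{derivs},
\[
\ip{D\Psi}{D\Xi}=\Bigl(Dk+\frac{DR}z\Bigr)\cdot\frac{zk+R}{\bar z^2}
=\frac{z^3\,\pz(k\cdot k)}{2|z|^4}
+\pz\Bigl(\frac{k\cdot R}{\bar z^2}+\frac{|R|^2}{2z\bar z^2}\Bigr)
+\frac{|R|^2}{2|z|^4}.
\]
The first term on the right is integrable and has mean zero on every circle about the origin. The function in the large parentheses is bounded. The integral of its $\pz$ derivative is therefore $\frac12\int_{\partial\D}(zk\cdot R+\frac12|R|^2)\,d\theta$, whose real part is $\frac14\int_{\partial\D}U\cdot R\,d\theta$. We conclude that
\[
\re\int_\D\ip{VU/z}{\Xi}\,dm=\int_{\partial\D}U\cdot R\,d\theta+2\int_\D\frac{|R|^2}{|z|^4}\,dm .
\]
Substituting this and \eqref{bdry} into \eqref{green} proves \eqref{mainid}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Suppose that a second Neumann eigenfunction $u$ has a critical point, and choose the conformal coordinate so that this point is $z=0$. Let $W=J\nabla u$, and take $\alpha$ and $\delta$ from Lemma~\ref{positive}.

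A complex field splits orthogonally as $Y=Y'+Y''$, where $Y'\in T^{1,0}=\C\pz$ and $Y''\in T^{0,1}=\C\pb$. The rotation $J$ acts on these lines as $i$ and $-i$. For complex $(Y,f)$ we let $\mathcal B(Y,f)$ be the sum of its values on the real and imaginary parts. Since $\curl Y'=-i\diver Y'$ and $\curl Y''=i\diver Y''$, the integrand of $\mathcal B$ is
\begin{equation}\label{density}
2|\diver Y'+\alpha f|^2+2|\diver Y''+\alpha f|^2-\mu|Y'|^2-\mu|Y''|^2+|\nabla f|^2-2\alpha^2|f|^2 .
\end{equation}
We write $\mathcal B_r$, $\mathcal E_r$ and $\|\cdot\|_r$ when the integration is restricted to $\D_r$.

\subsection{The connection}

On $T\Omega\oplus\R$ consider the metric connection
\begin{equation}\label{conn}
\widehat\nabla_X(Y,f)=\bigl(\nabla_XY+\alpha fX,\ Xf-\alpha\ip XY\bigr).
\end{equation}
On a round sphere of radius $1/\alpha$ this would be the flat connection of the ambient $\R^3$. Differentiating \eqref{conn} once more gives
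\[
[\widehat\nabla_1,\widehat\nabla_2](Y,f)=\bigl(-\rho(K-\alpha^2)JY,\ 0\bigr).
\]
We choose $Q(Y,f)=(\rho(\mu-K+\alpha^2)Y,0)$. The endomorphism $V$ of Section~\ref{disk} is then
\begin{equation}\label{Vform}
V(Y,f)=\rho\bigl(\mu Y'+(\mu-2K+2\alpha^2)Y'',\ 0\bigr).
\end{equation}
In particular $\ip{V(Y,f)}{(Y,f)}\ge\mu\rho|Y'|^2$, by the choice of $\alpha$.

Let $(Y,f)$ be real and $C^1$ on $\overline{\D_r}$, with $f=0$ on $\partial\D_r$. In the metric $g$,
\[
|\widehat\nabla(Y,f)|^2=|\nabla Y|^2+\alpha^2|Y|^2+2\alpha f\diver Y-2\alpha\ip{\nabla f}{Y}+|\nabla f|^2+2\alpha^2f^2 .
\]
With $\mathbf t$ the positively oriented unit tangent of $\partial\D_r$, Bochner's formula reads
\[
\int_{\D_r}\bigl((\diver Y)^2+(\curl Y)^2\bigr)dA
=\int_{\D_r}\bigl(|\nabla Y|^2+K|Y|^2\bigr)dA+\int_{\partial\D_r}\ip{JY}{\nabla_{\mathbf t}Y}\,ds .
\]
Integrating the term $\ip{\nabla f}{Y}$ by parts, we obtain
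\begin{equation}\label{BE}
\mathcal B_r(Y,f)=\mathcal E_r(Y,f)+\int_{\partial\D_r}\ip{JY}{\nabla_{\mathbf t}Y}\,ds .
\end{equation}

Set $U=(W,0)$. By \eqref{Wfacts}, the first variation of $\mathcal B$ at $U$ in a compactly supported direction $(Y,f)$ is $-2\mu\int\curl(uY)\,dA=0$. So \eqref{BE} gives $\mathcal LU=0$. Moreover $U(0)=0$.

For $r<1$ we apply Theorem~\ref{identity} on $\D_r$, after rescaling. We get sections
\[
\Psi_r=(Y_r,f_r),\qquad\Xi_r=\Psi_r-rU/z=(X_r,f_r),
\]
such that $\Xi_r=0$ on $\partial\D_r$ and
\begin{equation}\label{Xir}
z^2\Db D\Xi_r=r\Db U\qquad\text{in }\D_r\setminus\{0\}.
\end{equation}
Multiplying $Y$ by a real function $\gamma$ multiplies the boundary integrand in \eqref{BE} by $\gamma^2$. As $\cos^2\theta+\sin^2\theta=1$, the boundary terms of $\Psi_r$ and $U$ are equal. By \eqref{mainid} and \eqref{Vform},
\begin{equation}\label{inner}
\mathcal B_r(\Psi_r)\le\mathcal B_r(U)-\mu\|X_r'\|_r^2 .
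\end{equation}
Finally, $\mathcal B_r(U)\to\mathcal B(W,0)=0$ as $r\to1$.

\subsection{The comparison fields}

Extend $f_r$ by zero outside $\D_r$, and define
\[
Z_r=\begin{cases}
r^2Y_r'+Y_r''&\text{in }\D_r,\\
r\,(\bar zW'+z^{-1}W'')&\text{in }\D\setminus\D_r .
\end{cases}
\]
The two expressions agree on $|z|=r$, so $Z_r$ is locally Lipschitz. A field of type $T^{1,0}$ annihilates $\bar z$, and one of type $T^{0,1}$ annihilates $z^{-1}$. Hence, outside $\D_r$,
\[
\diver Z_r'=r\bar z\diver W',\qquad\diver Z_r''=rz^{-1}\diver W'' .
\]
Since $|\diver W'|=|\diver W''|=\mu|u|/2$, the field $Z_r$, its divergence and its curl are in $L^2$. For $r\ge1/2$,
\begin{equation}\label{outer}
|\mathcal B(Z_r,f_r)-\mathcal B_r(Z_r,f_r)|\le C\int_{\D\setminus\D_r}(u^2+|\nabla u|^2)\,dA\longrightarrow0\qquad(r\to1).
\end{equation}

We check the boundary condition. Write $Z_r=\beta_1W+\beta_2W'+Z_0$, where $Z_0$ has compact support and $\beta_1,\beta_2\in C^\infty(\overline\D)$ are equal to $r/z$ and $r(\bar z-1/z)$ near $\partial\D$. Let $\varphi\in H^1(\Omega)$. By Lemma~\ref{transport}, $\beta_1\varphi\in H^1(\Omega)$. Also $\beta_2\varphi\in H^1_0(\Omega)$, because $\beta_2$ vanishes on the circle. Extending $\mathcal T$ complex bilinearly, we find
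\[
\mathcal T(Z_r,\varphi)=\mathcal T(W,\beta_1\varphi)+\mathcal T(W',\beta_2\varphi)+\mathcal T(Z_0,\varphi)=0 .
\]
So the real and imaginary parts of $Z_r$ lie in $\mathscr X$, and Lemma~\ref{positive} gives
\begin{equation}\label{lower}
\mathcal B(Z_r,f_r)\ge\delta\|f_r\|^2 .
\end{equation}

Inside $\D_r$, convexity gives
\[
|r^2\diver Y_r'+\alpha f_r|^2\le|\diver Y_r'+\alpha f_r|^2+(1-r^2)\alpha^2|f_r|^2 .
\]
Together with \eqref{density} and $1-r^4\le2(1-r^2)$, this yields
\begin{equation}\label{rescale}
\mathcal B_r(Z_r,f_r)\le\mathcal B_r(\Psi_r)+2(1-r^2)\bigl(\alpha^2\|f_r\|^2+\mu\|Y_r'\|_r^2\bigr).
\end{equation}
Here $\|Y_r'\|_r\le\|X_r'\|_r+\|W/z\|$, and $\|W/z\|<\infty$ because $W(0)=0$. Combining \eqref{inner}--\eqref{rescale}, we arrive at
\[
\delta\|f_r\|^2+\mu\|X_r'\|_r^2\le o(1)+C(1-r^2)\bigl(\|f_r\|^2+\|X_r'\|_r^2\bigr)\qquad(r\to1).
\]
Therefore
\begin{equation}\label{limit}
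\|f_r\|+\|X_r'\|_r\longrightarrow0 .
\end{equation}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{conn}, the $T^{1,0}$ component of \eqref{Xir} is
\[
z^2\,\nabla_{\pb}\bigl(\nabla_{\pz}X_r'+\alpha f_r\pz\bigr)=r\,\nabla_{\pb}W' .
\]
By \eqref{limit}, the left side tends to zero in distributions on $\D\setminus\{0\}$. Hence $\nabla_{\pb}W'=0$. Since $W'=i(\nabla u)'$, this says that the Hessian of $u$ is a multiple of the metric, that is,
\begin{equation}\label{obata}
\nabla^2u=-\frac\mu2\,u\,g .
\end{equation}
It follows that $|\nabla u|^2+\frac\mu2u^2$ is constant. So $u(0)\ne0$, and after normalizing $u(0)=1$ we have $|\nabla u|^2=\frac\mu2(1-u^2)$. In particular all critical points are nondegenerate, hence isolated. The identity $\diver\nabla^2u=d\Delta u+K\,du$ and \eqref{obata} now give $K\equiv\mu/2$. By Lemma~\ref{compare},
\begin{equation}\label{smallarea}
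\mu|\Omega|\le4\pi .
\end{equation}

Let $\mathfrak m$ be the image of $dA$ under $u$. Testing \eqref{weak} with $\eta(u)$, where $\eta\in C_0^\infty(-1,1)$, gives
\[
\int\bigl((1-t^2)\eta(t)\bigr)'\,d\mathfrak m(t)=0 .
\]
Thus $\mathfrak m=c\,dt$ on $(-1,1)$ for some constant $c$. At geodesic distance $d$ from the origin, \eqref{obata} gives $u=1-\frac\mu4d^2+o(d^2)$. So the set $\{1-\eps<u<1\}$ has area at least $(4\pi/\mu+o(1))\eps$, and $c\ge4\pi/\mu$. Then $\mu|\Omega|\ge2\mu c\ge8\pi$, which contradicts \eqref{smallarea}.

Hence $u$ has no critical point, and so no extremum in $\Omega$. The map $u\mapsto\nabla u(p)$ is injective on the eigenspace, whose dimension is therefore at most two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) the surface is not a sphere, by the Gauss--Bonnet theorem. It is not conformal to $\C$ either, since $\rho$ would be a positive, integrable, subharmonic function there. So it is conformally a disk, and (i) holds. Part (b) follows from the Riemann mapping theorem and (i). In (c) the domain omits at least two points, and $\lambda_D(\lambda_D-2)>1\ge\mu(2-\mu)$, which is (ii). If $|\Omega|<4(\sqrt2-1)\pi$, then Lemma~\ref{compare}(a) gives $\lambda_D\ge4\pi/|\Omega|>1+\sqrt2$.
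\end{proof}

\section{Proof of Theorem~\ref{counter}}\label{proofcounter}

Fix $\mu=\nu(\nu+1)$ with $0<\nu<1$, and let $\sigma$ be the reflection $x_2\mapsto-x_2$ of $\Sp$. Let $G\subset\Sp$ be a Lipschitz domain with $\mu_2(G)>\mu$ whose boundary is smooth near a point $q\in\partial G$. The Neumann Green function $N_q\in L^2(G)$ is defined by
\[
\int_GN_q\psi\,dA=\varphi(q)\quad\text{whenever}\quad
-\Delta\varphi-\mu\varphi=\psi\in L^2(G),\quad\partial_n\varphi=0 .
\]
It is continuous on $\overline G\setminus\{q\}$ and tends to $+\infty$ logarithmically at $q$.

\subsection{A domain close to the hemisphere}

\begin{lemma}\label{core}
There is a $\sigma$-invariant, simply connected Lipschitz domain $G$ with $C\subset G\Subset\Sp_+$ and $\mu_2(G)>\mu$, together with two distinct boundary points $q_+$ and $q_-=\sigma q_+$ near which $\partial G$ is smooth, such that $N_\pm=N_{q_\pm}$ and $w=-N_+-N_-$ satisfy
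\begin{equation}\label{coreprop}
N_-(q_+)>0,\qquad0<\max_{\partial G}w<\max_{\overline G}w .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The hemisphere.} The Legendre function
\[
P_\nu(t)=\sum_{j\ge0}\frac{(-\nu)_j(\nu+1)_j}{j!^2}\Bigl(\frac{1-t}2\Bigr)^j
\]
has negative coefficients for $j\ge1$, because $0<\nu<1$. Thus $P_\nu'>0$ and $P_\nu''<0$ on $(-1,1]$. Also $P_\nu(1)=1$ and $P_\nu(t)\to-\infty$ as $t\to-1$. On $\Sp_+$ the Green function with pole $q$ on the equator is $-cP_\nu(-x\cdot q)$, where $c=1/(2\sin\pi\nu)>0$.

Take the poles $\hat q_\pm=(-\cos\vartheta,\pm\sin\vartheta,0)$, with $\vartheta\in(0,\pi/2)$ so small that
\[
P_\nu(-\cos2\vartheta)<0<P_\nu(\cos\vartheta),
\]
and call the two Green functions $N^0_\pm$. Then $N^0_-(\hat q_+)>0$, and
\[
w_0=-N^0_+-N^0_-=cP_\nu(x_1\cos\vartheta-x_2\sin\vartheta)+cP_\nu(x_1\cos\vartheta+x_2\sin\vartheta).
\]
By concavity $w_0\le2cP_\nu(x_1\cos\vartheta)$. So $w_0$ has a positive maximum, attained only at $(1,0,0)$.

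We use the stereographic coordinate $z$ given by $x_1=(1-|z|^2)/(1+|z|^2)$ and $x_3+ix_2=2z/(1+|z|^2)$. Then $\Sp_+=\{\re z>0\}$, $\sigma z=\bar z$, and the maximum point is $z=0$. Taylor expansion gives, for some real $A$,
\begin{equation}\label{F0}
w_0=w_0(0)-A|z|^2+F_0\re z^2+O(|z|^4),\qquad F_0=-2c\sin^2\vartheta\,P_\nu''(\cos\vartheta)>0 .
\end{equation}

\emph{Opening a corner.} The stereographic coordinate $\omega=(z-1)/(z+1)$ identifies $\Sp_+$ with $\{|\omega|<1\}$. For small $\eps>0$, let $G_\eps$ be the image of $\{\re z>0\}$ under the conformal map
\[
\omega=\Phi_\eps(z)=b\,\frac{\zeta-1}{\zeta+1},\qquad\zeta=z^{1+\eps},\qquad b=1-2\eps .
\]
This domain is a $\sigma$-invariant union of two disks, with two corners of angle $(1+\eps)\pi$. It contains $\{|\omega|<b\}$, and on it $|\omega|\le b\tan\frac{(1+\eps)\pi}4<1$. Hence $C\subset G_\eps\Subset\Sp_+$ for small $\eps$. The pullback of the round metric is $\rho_\eps|dz|^2$, with
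\begin{equation}\label{rhoeps}
\rho_\eps=\frac{16b^2(1+\eps)^2|z|^{2\eps}}{(|\zeta+1|^2+b^2|\zeta-1|^2)^2}.
\end{equation}
The ratio $m_\eps=\rho_\eps/\rho_0$ is invariant under $z\mapsto1/z$, uniformly bounded, and tends to $1$ almost everywhere. In particular $\mu_2(G_\eps)\to\mu_2(\Sp_+)=2$.

Let $N^\eps_\pm$ be the pullbacks of the Green functions of $G_\eps$ with poles $q_\pm=\Phi_\eps(\hat q_\pm)$, and let $w_\eps=-N_+^\eps-N_-^\eps$. Extend all functions evenly across the equator. On $\Sp$,
\[
(-\Delta-\mu m_\eps)(N^\eps_\pm-N^0_\pm)=\mu(m_\eps-1)N^0_\pm\longrightarrow0\quad\text{in }L^4 .
\]
The operators $-\Delta-\mu m_\eps:W^{2,4}\to L^4$ converge in norm to the invertible operator $-\Delta-\mu$. So $N^\eps_\pm-N^0_\pm\to0$ in $W^{2,4}(\Sp)\subset C^1(\Sp)$. This gives the first inequality in \eqref{coreprop} for small $\eps$.

Near $z=0$ write $\rho_\eps w_\eps=|z|^{2\eps}h_\eps$. By \eqref{rhoeps}, the functions $h_\eps$ are uniformly Lipschitz, and $h_\eps(0)\to4w_0(0)>0$. Put
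\[
v_\eps=w_\eps+A_\eps|z|^{2+2\eps},\qquad A_\eps=\frac{\mu h_\eps(0)}{(2+2\eps)^2}>0 .
\]
The Euclidean Laplacian of $v_\eps$ is $-\mu|z|^{2\eps}(h_\eps-h_\eps(0))$, which is uniformly Lipschitz and vanishes at $0$. By the Schauder estimates, $v_\eps$ is bounded in $C^{2,1/2}$ near $0$, and so it converges to $v_0$ in $C^2$. It is also even in $\re z$ and in $\im z$. Therefore
\begin{equation}\label{expansion}
w_\eps=w_\eps(0)-A_\eps|z|^{2+2\eps}+F_\eps\re z^2+O(|z|^{5/2}),\qquad F_\eps\to F_0>0,
\end{equation}
with a remainder that is uniform in $\eps$.

On the imaginary axis, \eqref{expansion} gives $w_\eps\le w_\eps(0)$ in a neighborhood of $0$ that does not depend on $\eps$. On the rest of the equator the same inequality holds for small $\eps$, because $w_\eps-w_0\to0$ uniformly. On the other hand, for fixed $\eps>0$ the term $F_\eps\re z^2$ dominates as $z\to0$, so $w_\eps(z)>w_\eps(0)>0$ for small real $z>0$. Thus $G=G_\eps$ satisfies \eqref{coreprop}.
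\end{proof}

\subsection{Two resonant tubes}

Let $L=\pi/(2\sqrt\mu)$. Choose a smooth embedded arc of length greater than $L$ that leaves $\overline G$ orthogonally at $q_+$, otherwise lies in $\Sp_+\setminus\overline G$, and does not meet $\{x_2=0\}$. Near the arc take coordinates $(s,t)$ in which the arc lies on $\{t=0\}$, the domain $G$ is $\{s<0\}$, and the metric equals $ds^2+dt^2$ along $t=0$. They are obtained from Fermi coordinates by straightening $\partial G$. For small $\tau>0$ and $L_\tau$ close to $L$, set
\[
T_+=\{0\le s<L_\tau,\ |t|<\tau/2\},\qquad T_-=\sigma T_+,\qquad\Omega_\tau=G\cup T_+\cup T_- .
\]
Then $\Omega_\tau\Subset\Sp_+$ is a simply connected Lipschitz domain. On the tubes the metric is $(1+O(\tau))(ds^2+dt^2)$.

\begin{lemma}\label{tubes}
One can choose $L_\tau\to L$ so that, for all small $\tau$, the eigenvalue $\mu_2(\Omega_\tau)$ is simple and equal to $\mu$, and has an eigenfunction with $\max_{\partial\Omega_\tau}u<\max_{\overline{\Omega_\tau}}u$.
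\end{lemma}

\begin{proof}
\emph{Step 1: the low spectrum.} Suppose first that $L_\tau\to L$ in an arbitrary way. Let $v_\tau$ be bounded in $H^1(\Omega_\tau)$, and on $T_\pm$ put $g^\pm_\tau(s)=\tau^{-1/2}\int v_\tau(s,t)\,dt$. By Cauchy--Schwarz and the Poincar\'e inequality in $t$,
\[
\int_0^{L_\tau}|(g_\tau^\pm)'|^2ds\le(1+O(\tau))\int_{T_\pm}|\nabla v_\tau|^2dA,\qquad
\int_{T_\pm}v_\tau^2\,dA=\int_0^{L_\tau}|g_\tau^\pm|^2ds+o(1).
\]
The trace theorem gives $|g^\pm_\tau(0)|\le C\tau^{1/4}\|v_\tau\|_{L^4(\partial G)}\to0$. Hence a subsequence of $(v_\tau|_G,g^+_\tau,g^-_\tau)$ converges in $L^2$ to a triple $(v,g^+,g^-)$ of $H^1$ functions with $g^\pm(0)=0$. In this limit, $L^2$ inner products converge and the Dirichlet integral is lower semicontinuous.

The limiting problem is the direct sum of the Neumann problem on $G$ and two copies of $-d^2/ds^2$ on $(0,L)$ with $g(0)=g'(L)=0$. Its eigenvalues are $0,\mu,\mu$, followed by $\min\{\mu_2(G),9\mu\}>\mu$. The eigenfunctions for $\mu$ have $v=0$ and $g^\pm\in\R\sin(\sqrt\mu\,s)$. Matching upper bounds, in each parity class under $\sigma$, come from the constant function and the functions equal to $\sin(\sqrt\mu\,s)$ on one tube and to zero elsewhere.

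By the min--max principle, $\mu_2(\Omega_\tau)$ and $\mu_3(\Omega_\tau)$ tend to $\mu$, while $\liminf\mu_4(\Omega_\tau)>\mu$. These two eigenvalues belong to an even eigenfunction $v_e$ and an odd eigenfunction $v_o$. We denote them by $\mu_e$ and $\mu_o$; their order is decided in Step~3. Both functions have the limiting profile just described, so we may normalize them by
\[
\mu_e\int_{T_+}v_e\,dA=\mu_o\int_{T_+}v_o\,dA=\tau .
\]
Then
\begin{equation}\label{norms}
\|v_e\|_{H^1(\Omega_\tau)}+\|v_o\|_{H^1(\Omega_\tau)}=O(\tau^{1/2}),\qquad
\int_G(v_e^2+v_o^2)\,dA=o(\tau),\qquad
\frac1\tau\int_{T_+}v_ev_o\,dA\to\frac{L}{2\mu}.
\end{equation}

The same argument with a fixed length $L'$ near $L$ gives $\mu_2\to(\pi/2L')^2$. For fixed $\tau$, the eigenvalue $\mu_2$ depends continuously on the length. We may therefore choose $L_\tau\to L$ with $\mu_2(\Omega_\tau)=\mu$ for all small $\tau$.

\emph{Step 2: the limit in $G$.} We claim that
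\begin{equation}\label{Nlimit}
\tau^{-1}v_e\to N_++N_-,\qquad\tau^{-1}v_o\to N_+-N_-\qquad\text{in }L^2(G).
\end{equation}
Given $\psi$ with $\|\psi\|_{L^2(G)}\le1$, solve $-\Delta\varphi-\mu_e\varphi=\psi$ in $G$ with Neumann conditions. Near $q_\pm$ the solution is uniformly bounded in $H^2$, hence in $W^{1,8}\subset C^{0,3/4}$. Let $\chi_0$ be smooth, with $\chi_0(0)=1$ and $\chi_0=0$ on $[1,\infty)$. Extend $\varphi$ to $T_\pm$ by
\[
\varphi(q_\pm)+\chi_0(s/\tau)\bigl(\varphi(-s,t)-\varphi(q_\pm)\bigr).
\]
The second summand has $H^1(T_\pm)$ norm $O(\tau^{3/4})$. Testing the equation for $v_e$ with this extension and using \eqref{norms}, we obtain
\[
\int_Gv_e\psi\,dA=\tau\bigl(\varphi(q_+)+\varphi(q_-)\bigr)+O(\tau^{5/4}).
\]
Since $\mu_e\to\mu$, we have $\varphi(q_\pm)=\int_GN_\pm\psi\,dA+o(1)$, uniformly in $\psi$. This proves the first limit in \eqref{Nlimit}. For $v_o$ the only change is the sign of $\varphi(q_-)$. By the Caccioppoli and Moser estimates for the Neumann problem, both limits also hold in $H^1$ and uniformly on compact subsets of $\overline G\setminus\{q_+,q_-\}$.

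\emph{Step 3: the even mode is the lower one.} Let $\chi$ be a smooth cutoff on $\overline G$ that equals $1$ near $q_+$ and $0$ near $q_-$. Extend it by $1$ on $T_+$ and by $0$ on $T_-$. Test the equation for $v_o$ with $\chi v_e$, test the equation for $v_e$ with $\chi v_o$, and subtract. By Step~2,
\begin{align*}
(\mu_o-\mu_e)\int_{\Omega_\tau}\chi v_ev_o\,dA
&=\int_G\ip{\nabla\chi}{v_e\nabla v_o-v_o\nabla v_e}\,dA\\
&=2\tau^2\int_G\ip{\nabla\chi}{N_-\nabla N_+-N_+\nabla N_-}\,dA+o(\tau^2).
\end{align*}
The last integral equals $N_-(q_+)$, as one sees by testing the equation for $N_+$ with $\chi N_-$ and the equation for $N_-$ with $\chi N_+$. It is positive by \eqref{coreprop}. The integral on the left is positive by \eqref{norms}. Hence $\mu_e<\mu_o$. So $\mu_2(\Omega_\tau)=\mu_e$ is simple, with eigenfunction $u=-v_e/\tau$.

\emph{Step 4: the maximum.} Choose small disjoint half-disks $B_\pm\subset G$ about $q_\pm$ such that $w<0$ on their closures. By Step~2, $u\to w$ uniformly on $\overline G\setminus(B_+\cup B_-)$. For small $\tau$, the function $u$ is therefore negative on the two arcs $G\cap\partial B_\pm$ and positive at a maximum point of $w$. The set $\{u>0\}$ is connected, by Courant's nodal domain theorem. It follows that $u\le0$ on $B_\pm\cup T_\pm$. Thus
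\[
\max_{\partial\Omega_\tau}u\le\max_{\partial G}w+o(1),\qquad
\max_{\overline{\Omega_\tau}}u\ge\max_{\overline G}w-o(1),
\]
and \eqref{coreprop} completes the proof.
\end{proof}

\subsection{Smoothing the boundary}

\begin{proof}[Proof of Theorem~\ref{counter}]
Fix a domain $\Omega_\tau$ from Lemma~\ref{tubes}, view it in the coordinate $\omega$, and let $\Phi:\D\to\Omega_\tau$ be a Riemann map. Because $\Omega_\tau$ is Lipschitz, $\Phi$ extends to a homeomorphism of the closures and $\Phi'\in L^{2p}(\D)$ for some $p>1$; see \cite[Section 2.2]{DJYZ}. For $r\le1$ and $s$ near $1$, the Neumann problem on $s\Phi(\D_r)$ is the Neumann problem on $\D$ with density
\[
\rho_{r,s}(z)=\frac{4s^2r^2|\Phi'(rz)|^2}{(1+s^2|\Phi(rz)|^2)^2}.
\]
This density depends continuously on $(r,s)$ in $L^p(\D)$, so the eigenvalues are continuous in $(r,s)$. Since $\sup|\Phi|<1$, the density $\rho_{1,s}$ is strictly increasing in $s$ near $s=1$, and so its second eigenvalue is strictly decreasing.

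Hence for $r$ close to $1$ there are numbers $s_r\to1$ such that $\Omega=s_r\Phi(\D_r)$ has $\mu_2(\Omega)=\mu$. For $r<1$ close to $1$, this domain has real-analytic boundary, satisfies $C\subset\Omega\Subset\Sp_+$, and its second eigenvalue is simple. By the $W^{2,p}$ estimate on the disk, the normalized eigenfunctions, pulled back to $\D$, converge uniformly on $\overline\D$ to that of $\Omega_\tau$. The strict inequality of Lemma~\ref{tubes} therefore persists.
\end{proof}

\end{document}
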